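\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\newcommand{\C}{{\mathscr{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\VI}{{\mathrm{VI}}}
\newcommand{\q}{{\mathsf{Q}}}
\newcommand{\s}{{\mathsf{S}}}
\newcommand{\eps}{\varepsilon}

\title[Coinduction via invariant functions]{Coinduction and injectivity via invariant functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Gan and Li on the coinduction of free $\FI_G$-modules and $\VI$-modules, and on the injectivity of finitely generated projective modules in characteristic 0. All free modules are placed inside one module of functions, which carries an action of a locally finite group. Coinduction then amounts to replacing one subgroup by another.
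\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Conventions}
Fix a commutative ring $k$, a finite group $G$, and a field $\F$ with $q$ elements. The letter $\C$ stands for either of the following two categories, whose objects are the integers $n\geqslant 0$.

\begin{definition}
For $\C=\FI_G$, let $X_n$ be the free right $G$-set $\{1,\ldots,n\}\times G$, and let $\C(m,n)$ be the set of equivariant injections $X_m\to X_n$. For $\C=\VI$, let $X_n=\F^n$, and let $\C(m,n)$ be the set of linear injections $X_m\to X_n$.
\end{definition}

The morphism of $\FI_G$ written $(f,c)$ in \cite{GL} is the map $(t,g)\mapsto (f(t),c(t)g)$. In both categories we put $G_n=\C(n,n)$. By a $\C$-module we mean a functor from $\C$ to $k$-modules. The free module $k\C e_m$ is the functor $n\mapsto k\C(m,n)$.

Write $\oplus$ for the disjoint union of $G$-sets or the direct sum of vector spaces, so that $X_{n+1}=X_1\oplus X_n$. Let $\iota:\C\to\C$ be given by $\iota(n)=n+1$ and $\iota(\alpha)=\id_{X_1}\oplus\,\alpha$. The shift functor is $\s(V)=V\circ\iota$. Its right adjoint, the \emph{coinduction} functor, is defined by
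\begin{equation*}
\q(W)(n)=\Hom_\C(\s(k\C e_n),W),
\end{equation*}
where a morphism $\alpha$ acts by $(\alpha\varphi)(\beta)=\varphi(\beta\alpha)$.

\subsection{Main results}
Our purpose is to give simpler proofs of the following results of Gan and Li \cite[Theorems 1.3--1.5]{GL}.

\begin{theorem}\label{thm-FI}
Let $\C=\FI_G$. Over any commutative ring $k$, and for all $m\geqslant 0$, one has $\q(k\C e_m)\cong k\C e_m\oplus k\C e_{m+1}$.
\end{theorem}

\begin{theorem}\label{thm-VI}
Let $\C=\VI$. Over any commutative ring $k$ in which $q$ is invertible, and for all $m\geqslant 0$, the module $k\C e_{m+1}$ is isomorphic to a direct summand of $\q(k\C e_m)$.
\end{theorem}

\begin{theorem}\label{thm-inj}
Let $\C=\FI_G$ or $\VI$. Over a field of characteristic 0, every finitely generated projective $\C$-module is injective in the category of all $\C$-modules.
\end{theorem}

We work with a single $\C$-module $I$, on which the group $\Gamma=\bigcup_n G_n$ acts, and prove three facts about its modules of invariants $I^H$:
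\begin{gather*}
\Hom_\C(V,I^H)=\Hom_k\big((\varinjlim V(n))_H,\,k\big),\\
I^{\Gamma_M}\cong\bigoplus_{K\subseteq M}k\C e_{\operatorname{rank}K},
\qquad\qquad \q(I^H)=I^{\iota(H)}.
\end{gather*}
Here $\Gamma_M$ is the pointwise stabilizer of a finite $G$-set or vector space $M$. The first two facts give Theorem \ref{thm-inj}. The last two reduce Theorems \ref{thm-FI} and \ref{thm-VI} to a comparison of $\iota(\Gamma_M)$ with $\Gamma_{\iota(M)}$. For $\FI_G$ these groups coincide. For $\VI$ they differ by a unipotent group, over which one can average once $q$ is inverted.

The three proofs quote no results on $\FI_G$-modules or $\VI$-modules. In particular, they do not use the Noetherian property or the decomposition of $\s(k\C e_n)$ into free modules, and there is no induction on $m$.

\subsection{Applications}
The same method, together with the Noetherian property, gives the remaining homological theorem of \cite{GL}. It is proved there for $\FI_G$. The case of $\VI$ was left open, and was settled by Nagpal \cite{Nagpal} using his shift theorem; see also \cite{GLX}.

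\begin{theorem}\label{thm-res}
Let $\C=\FI_G$ or $\VI$, and let $V$ be a finitely generated $\C$-module over a field of characteristic 0.

(i) If $V$ is injective, then $V\cong T\oplus F$ with $T$ finite dimensional and injective, and $F$ finitely generated and projective.

(ii) There is a resolution of $V$ of finite length by finitely generated injective $\C$-modules.
\end{theorem}

\subsection{Bibliographical remarks}
For $\FI$, Theorems \ref{thm-inj} and \ref{thm-res} go back to Sam and Snowden \cite{SS}. Gan and Li \cite{GL} obtained Theorems \ref{thm-FI} and \ref{thm-VI} by computing the action of every morphism on $\q(k\C e_m)$ in coordinates, and then checking an explicit formula for a homomorphism to $k\C e_{m+1}$. They deduced Theorem \ref{thm-inj} by induction, and asked for a conceptual reason why the summand $k\C e_{m+1}$ occurs. Section \ref{sec-Q} supplies one. Gan \cite{Gan} later described $\q(V)$ for every $\FI$-module $V$, again by direct computation, in terms of a negative shift functor for which he knew no analogue over $\VI$.

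The closest precedent for our proof of Theorem \ref{thm-inj} is the work of Pol and Strickland \cite{PS}. They prove that projectives are injective for many categories of finite groups and surjections, a setting which includes $\VI$ when $q$ is prime. Their tools are the exactness of a colimit functor and a computation of the internal Hom between projectives. Our $I^{\Gamma_M}$ is isomorphic to the internal dual of a free module in their sense, so the strategy of Section \ref{sec-inj} should be credited to them. Here the theory of internal Hom is replaced by the basis of Lemma \ref{lem-basis}, and the argument covers $\FI_G$ and all $q$.

The other ingredients also have a history. Coinvariants under the stabilizer of a finite set were used for $\FI$-modules by Church, Ellenberg, and Farb \cite[\S 3.1]{CEF}. Lemma \ref{lem-basis} rests on M\"obius inversion for partial bijections, which is familiar from inverse semigroups \cite{Steinberg} and is related to the classification of $\FI\sharp$-modules \cite[Theorem 4.1.5]{CEF}. A similar basis of indicator functions appears in \cite{GHL}. Averaging over a unipotent group underlies the modified shift functor of \cite{Nagpal}, and a normalization by $q^{-n}$ is already present in the formula of \cite{GL}. What we add is the identity $\q(I^H)=I^{\iota(H)}$ and the resulting common proof of the theorems above.

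\section{Preliminaries}\label{sec-prelim}

The ring $k$ is arbitrary in this section.

\subsection{Notation}
Let $\Omega=\bigcup_n X_n$, where $X_n$ is included in $X_{n+1}=X_n\oplus X_1$ as the first summand. A \emph{subobject} of $\Omega$ is a finite $G$-stable subset or a finite dimensional subspace, according to the case. It has \emph{rank} $r$ if it is isomorphic to $X_r$. An \emph{embedding} is an equivariant or linear injection. Let $E(n)$ be the set of embeddings $X_n\to\Omega$, and let $\eps_n\in E(n)$ be the inclusion.

The group $\Gamma=\bigcup_n G_n$ acts on $\Omega$, with $G_n$ fixing all orbits or basis vectors after the $n$-th. Any isomorphism between two subobjects extends to an element of $\Gamma$, since it extends to an automorphism of any $X_n$ containing both. We write $\Gamma_M$ for the pointwise stabilizer of a subobject $M$.

For a $\C$-module $V$, let $V(\Omega)=\varinjlim V(n)$, taken along the inclusions $X_n\subset X_{n+1}$. This is a $k\Gamma$-module. Each $\gamma\in E(n)$ can be written as $\eps_l\alpha$ with $\alpha\in\C(n,l)$, and so induces a map $\gamma_*:V(n)\to V(\Omega)$. One has $(h\gamma\beta)_*v=h\gamma_*(\beta v)$ for $h\in\Gamma$ and any composable morphism $\beta$.

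\subsection{Invariant functions}

\begin{definition}
Let $I$ be the $\C$-module for which $I(n)$ consists of all functions $E(n)\to k$, with $(\alpha f)(\gamma)=f(\gamma\alpha)$. For a subgroup $H\leqslant\Gamma$, let $I^H$ be the submodule of functions that are constant on $H$-orbits.
\end{definition}

\begin{lemma}\label{lem-hom}
There is an isomorphism
\begin{equation*}
\Hom_k(V(\Omega)_H,k)\cong\Hom_\C(V,I^H),
\end{equation*}
natural in $V$. It sends an $H$-invariant linear form $t$ on $V(\Omega)$ to the homomorphism $\varphi$ given by $\varphi(v)(\gamma)=t(\gamma_*v)$.
\end{lemma}

\begin{proof}
For any linear form $t$, the formula defines a homomorphism $V\to I$. Conversely, given $\varphi:V\to I$, the forms $v\mapsto\varphi(v)(\eps_n)$ on the modules $V(n)$ are compatible, and so define a form $t$ on $V(\Omega)$. For $\gamma=\eps_l\alpha$ we get $t(\gamma_*v)=\varphi(\alpha v)(\eps_l)=\varphi(v)(\gamma)$. Thus the two constructions are mutually inverse. Finally, $\varphi(v)(h\gamma)=t(h\gamma_*v)$, so $\varphi$ takes values in $I^H$ exactly when $t$ is $H$-invariant.
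\end{proof}

\subsection{Free submodules of $I$}
For a subobject $K$ and an embedding $\alpha:K\to X_n$, define $[\alpha]\in I(n)$ by
\begin{equation*}
[\alpha](\gamma)=
\begin{cases}
1&\text{if $\gamma\alpha$ is the inclusion of $K$ in $\Omega$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation*}
Then $\beta[\alpha]=[\beta\alpha]$ for $\beta\in\C(n,l)$. Hence the functions $[\alpha]$ with a fixed domain $K$ span a submodule $P_K$ of $I$.

\begin{lemma}\label{lem-basis}
For every subobject $M$, one has
\begin{equation*}
I^{\Gamma_M}=\bigoplus_{K\subseteq M}P_K,
\end{equation*}
where $K$ runs over the subobjects of $M$. If $K$ has rank $r$, then $P_K\cong k\C e_r$.
\end{lemma}

\begin{proof}
Fix $n$. Let $\Pi$ be the finite set of all embeddings $\alpha:K\to X_n$ with $K\subseteq M$, partially ordered by extension. For $\gamma\in E(n)$, let $\gamma^\dagger\in\Pi$ be the restriction of $\gamma^{-1}$ to $M\cap\gamma(X_n)$. It depends only on the $\Gamma_M$-orbit of $\gamma$.

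Every $\alpha\in\Pi$ is of the form $\gamma^\dagger$: take $\gamma=\alpha^{-1}$ on $\alpha(K)$, and send a complement of $\alpha(K)$ in $X_n$ into a complement of $M$ in $\Omega$. If $\gamma^\dagger=\delta^\dagger$, then $\delta\gamma^{-1}$ is the identity on $M\cap\gamma(X_n)=M\cap\delta(X_n)$. It therefore glues with $\id_M$ to an isomorphism from the subobject generated by $M$ and $\gamma(X_n)$ to the one generated by $M$ and $\delta(X_n)$. This extends to some $h\in\Gamma_M$, and $h\gamma=\delta$.

Thus $I^{\Gamma_M}(n)$ is the module of functions on $\Pi$. In these terms $[\alpha]$ is the indicator function of $\{\alpha'\in\Pi\mid\alpha'\geqslant\alpha\}$. By unitriangularity, the functions $[\alpha]$ for $\alpha\in\Pi$ form a basis. Both assertions follow.
\end{proof}

\section{Injectivity of $k\C e_m$}\label{sec-inj}

\begin{proof}[Proof of Theorem \ref{thm-inj}]
Let $k$ be a field of characteristic 0. The functor $V\mapsto V(\Omega)$ is exact. A subgroup $H\leqslant\Gamma$ is the increasing union of the finite groups $H\cap G_n$, so taking $H$-coinvariants is exact too. By Lemma \ref{lem-hom}, $I^H$ is injective. By Lemma \ref{lem-basis}, $k\C e_m$ is a direct summand of $I^{\Gamma_M}$ for $M=X_m$, so it is injective. A finitely generated projective module is a summand of a finite direct sum of such modules.
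\end{proof}

\section{Structure of $\q(k\C e_m)$}\label{sec-Q}

We return to an arbitrary commutative ring $k$.

\subsection{Coinduction of $I^H$}
Identify $X_1\oplus\Omega$ with $\Omega$ by means of the identifications $X_1\oplus X_n=X_{n+1}$. For $\gamma\in E(l)$, $h\in\Gamma$, and a subobject $K$, put
\begin{equation*}
\iota(\gamma)=\id\oplus\,\gamma\in E(l+1),\qquad
\iota(h)=\id\oplus\,h\in\Gamma,\qquad
\iota(K)=X_1\oplus K.
\end{equation*}
For a submodule $W\subseteq I$, we view $\q(W)$ as the submodule of $\q(I)$ formed by the homomorphisms with values in $W$.

\begin{lemma}\label{lem-Q}
There is an isomorphism $I\to\q(I)$, $f\mapsto\varphi_f$, given by
\begin{equation*}
\varphi_f(\beta)(\gamma)=f(\iota(\gamma)\beta)
\qquad\text{for } f\in I(n),\ \beta\in\C(n,l+1),\ \gamma\in E(l).
\end{equation*}
For every subgroup $H\leqslant \Gamma$, it maps $I^{\iota(H)}$ onto $\q(I^H)$.
\end{lemma}

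\begin{proof}
Let $V=\s(k\C e_n)$. Then $V(\Omega)=\varinjlim_l k\C(n,l+1)$ is the free $k$-module on $E(n)$. Here $\gamma_*\beta=\iota(\gamma)\beta$, and $h\in\Gamma$ acts by composition with $\iota(h)$. So Lemma \ref{lem-hom} says that $f\mapsto\varphi_f$ is a bijection from $I^{\iota(H)}(n)$ to $\q(I^H)(n)$, for every $H$ including the trivial group. The formula shows that $\varphi_{\alpha f}(\beta)=\varphi_f(\beta\alpha)$, so the map commutes with the action of $\C$.
\end{proof}

From now on we identify $\q(I)$ with $I$. As $\q$ is additive, Lemmas \ref{lem-basis} and \ref{lem-Q} give, for each subobject $K$, an equality of submodules of $I$:
\begin{equation}\label{eq-main}
\bigoplus_{L\subseteq K}\q(P_L)=I^{\iota(\Gamma_K)}.
\end{equation}
In the next two proofs, $M=X_m$ and $N=\iota(M)=X_{m+1}$. Thus $P_M\cong k\C e_m$ and $P_N\cong k\C e_{m+1}$.

\subsection{The case of $\FI_G$}

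\begin{proof}[Proof of Theorem \ref{thm-FI}]
A permutation of $\Omega$ which fixes $X_1$ preserves its complement. Hence $\iota(\Gamma_K)=\Gamma_{\iota(K)}$, and by Lemma \ref{lem-basis} the equality (\ref{eq-main}) becomes
\begin{equation*}
\bigoplus_{L\subseteq K}\q(P_L)=\bigoplus_{L\subseteq\iota(K)}P_L.
\end{equation*}
Take this module for $K=M$, and divide it by the sum of the corresponding submodules for all $K\subsetneq M$. On the left, the quotient is $\q(P_M)$. On the right, it is the direct sum of the $P_L$ for those $L\subseteq N$ that contain the last $m$ orbits of $N$. There are two such $L$, of ranks $m$ and $m+1$.
\end{proof}

\subsection{The case of $\VI$}

\begin{proof}[Proof of Theorem \ref{thm-VI}]
We first show that $P_N\subseteq\q(P_M)$. The module $P_N$ is generated by $f=[\id_N]$, which is the indicator function of $\eps_{m+1}=\iota(\eps_m)$. Since $\gamma$ is injective, the equation $\iota(\gamma)\beta=\iota(\eps_m)$ holds exactly when $\beta=\iota(\alpha)$ for some $\alpha$ with $\gamma\alpha=\eps_m$. So $\varphi_f(\beta)=[\alpha]$ if $\beta=\iota(\alpha)$, and $\varphi_f(\beta)=0$ for all other $\beta$. Thus $\varphi_f$ takes values in $P_M$, as required.

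Next we construct a projection of $I^{\iota(\Gamma_M)}$ onto its submodule $I^{\Gamma_N}$. The group $\Gamma_N$ consists of the maps
\begin{equation*}
\F\oplus\Omega\longrightarrow\F\oplus\Omega,\qquad
(a,y)\mapsto(a+\lambda(y),\,hy),
\end{equation*}
where $h\in\Gamma_M$, and $\lambda$ is a linear form vanishing on $M$ and on all but finitely many basis vectors. The maps with $h=1$ form a normal subgroup $U$, and $\Gamma_N=U\cdot\iota(\Gamma_M)$. If $\gamma\in E(n)$ has components $\gamma_0:\F^n\to\F$ and $\gamma_1:\F^n\to\Omega$, then its orbit $U\gamma$ consists of the embeddings $(\gamma_0+\lambda\gamma_1,\gamma_1)$. It is parametrized by a coset of a subspace of $(\F^n)^*$, so its cardinality is a power of $q$. We can therefore define
\begin{equation*}
(Af)(\gamma)=\frac{1}{|U\gamma|}\sum_{\delta\in U\gamma}f(\delta)
\qquad\text{for } f\in I(n).
\end{equation*}
For a morphism $\alpha$, the map $U\gamma\to U\gamma\alpha$, $\delta\mapsto\delta\alpha$, is a map of transitive $U$-sets, so its fibers all have the same size. Hence $A$ is an endomorphism of the $\C$-module $I$. It is the identity on $I^{\Gamma_N}$. Since $\iota(\Gamma_M)$ normalizes $U$, it maps $I^{\iota(\Gamma_M)}$ into $I^{\Gamma_N}$.

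Now consider the composite
\begin{equation*}
P_N\subseteq\q(P_M)\subseteq I^{\iota(\Gamma_M)}
\stackrel{A}{\longrightarrow}I^{\Gamma_N}\longrightarrow P_N,
\end{equation*}
in which the second inclusion comes from (\ref{eq-main}) and the last map is the projection given by Lemma \ref{lem-basis}. It is the identity, so $P_N$ is a direct summand of $\q(P_M)$.
\end{proof}

\section{Injective resolutions}

Here $k$ is a field of characteristic 0. We use one published result: every submodule of a finitely generated $\C$-module is finitely generated \cite[Theorem 3.7, Examples 3.8 and 3.10]{GL-Noeth}. The inductions below follow \cite{GL}; the new step is the proof of Lemma \ref{lem-embed}.

\subsection{Maps to free modules}
Let $T(V)(n)$ be the kernel of $(\eps_n)_*:V(n)\to V(\Omega)$. Since $\Gamma$ is transitive on $E(n)$, this is also the kernel of $\gamma_*$ for every $\gamma\in E(n)$, so $T(V)$ is a submodule of $V$. Since $G_l$ is transitive on $\C(n,l)$, each element of $T(V)$ is killed by all morphisms to large enough degrees. If $V$ is finitely generated, then so is $T(V)$, and it follows that $T(V)$ is finite dimensional. Note that $T(D)=D$ for finite dimensional $D$, and that $T(P)=0$ for free $P$.

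\begin{lemma}\label{lem-embed}
Let $V$ be generated by finitely many elements of degrees $\leqslant l$. Then $T(V)$ is the kernel of a homomorphism $\theta:V\to P$, where $P$ is a finite direct sum of modules $k\C e_n$ with $n\leqslant l$.
\end{lemma}

\begin{proof}
The spaces $\Hom_\C(V,k\C e_n)$ are finite dimensional, and they vanish for $n>l$. Choose a basis of each, and let $\theta$ have all these basis elements as its components. Then $\theta$ kills $T(V)$.

Let $v\in V(m)$ lie outside $T(V)$, and put $M=X_m$. The vector $w=(\eps_m)_*v$ is nonzero and fixed by $\Gamma_M$. By averaging, $w$ has nonzero image in the coinvariants of every finite subgroup of $\Gamma_M$, and hence in $V(\Omega)_{\Gamma_M}$. By Lemma \ref{lem-hom}, some homomorphism $V\to I^{\Gamma_M}$ is nonzero on $v$. By Lemma \ref{lem-basis}, so is some homomorphism $V\to k\C e_n$. Thus $\theta(v)\neq0$.
\end{proof}

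\subsection{Proof of Theorem \ref{thm-res}}

\begin{proof}[Proof of Theorem \ref{thm-res}]
First let $D$ be a finite dimensional module which vanishes in degrees $>d$. Put $R_n=\Hom_{kG_n}(k\C(-,n),D(n))$. One has $\Hom_\C(W,R_n)=\Hom_{kG_n}(W(n),D(n))$ for all $W$, so $R_n$ is injective by Maschke's theorem. It is finite dimensional and vanishes in degrees $>n$. The canonical map $D\to\bigoplus_{n\leqslant d}R_n$ is injective, and it is bijective in degree $d$. By induction on $d$, the module $D$ has a finite resolution by finite dimensional injectives.

(i) Embed $T(V)$ in a finite dimensional injective $D$, and extend this map to $V$. Together with $\theta$, it embeds $V$ in $D\oplus P$, necessarily as a direct summand. Therefore $T(V)$ is a summand of $T(D\oplus P)=D$, and $V/T(V)$ is a summand of $P$. So $T(V)$ is injective, $V/T(V)$ is projective, and $V\cong T(V)\oplus V/T(V)$.

(ii) Let $V$ be generated in degrees $\leqslant l$. We use induction on $l$, starting from $l=-1$, where $V=0$. Write the target of $\theta$ as $P'\oplus P''$, where $P''$ is a sum of copies of $k\C e_l$ and $P'$ is generated in degrees $<l$. The image $W$ of $V$ in $P''$ is generated by $W(l)$, which is a $kG_l$-summand of $P''(l)$. Hence $W$ is a summand of $P''=k\C e_l\otimes_{kG_l}P''(l)$. It is thus projective, and also injective by Theorem \ref{thm-inj}. So $V\cong W\oplus V'$, where $V'$ is the kernel of $V\to P''$, and it suffices to treat $V'$.

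The map $\theta$ gives an exact sequence
\begin{equation*}
0\longrightarrow T(V)\longrightarrow V'\longrightarrow P'\longrightarrow Y\longrightarrow0
\end{equation*}
with $Y$ generated in degrees $<l$. By induction $Y$ has a resolution of the required kind. As $P'$ is injective, so does $V'/T(V)$. The module $T(V)$ has one by the first paragraph, and the horseshoe lemma yields one for $V'$.
\end{proof}

\end{document}
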